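# Exact finite-size critical scaling in the Bose gas universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation-length exponent of a nearly ideal two-dimensional photon gas was recently measured to be $\nu=0.52(4)$. Its interpretation, and the later classification of ideal Bose gases into three universality classes, rest on the thermodynamic limit. Here I derive the scaling laws of finite traps. In every trap and dimension, the correlation length diverges at a finite particle number with exponent exactly $1/2$, within a window set by the ground-state fraction. For the Pöschl–Teller trap of the experiment, I obtain the full scaling curve with explicit error bounds. The predicted logarithmic correction saturates, and for soft walls it does so through a digamma function. I also extend all three classes to any ratio of correlation length to ground-state size. For the experimental parameters, the mean exponent is 0.58. It is 0.56 for hard walls, which have no bulk transition. An exponent near $1/2$ therefore does not identify the class.

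---

Critical exponents are defined for infinite systems and measured in finite ones. Near a continuous transition, the correlation length grows as $\xi\sim t^{-\nu}$ with the distance $t$ from the critical point, until confinement intervenes. Interacting atomic gases give $\nu\approx0.67$ [1]. The ideal Bose gas has different exponents [2]. It can be realized with photons in dye-filled microcavities, which thermalize without collisions [3].

Kleebank *et al.* [4] found $\nu=0.52(4)$ for photons in a two-dimensional (2D) box with soft walls. From a continuum density of states they derived
$$
\xi^2\approx\frac{\ln(1/t)}{2C_0t},\tag{1}
$$
with a constant $C_0$ given below. Camacho-Guardian *et al.* [5] then classified densities of states $\rho(\epsilon)\sim\epsilon^\sigma$. They found $\nu=1/(2\sigma)$ for $0<\sigma<1$ (class I), the form (1) for $\sigma=1$ (class II), and $\nu=1/2$ for $\sigma>1$ (class III). Both theories take the thermodynamic limit first. In the experiment, however, $\xi$ reaches the size of the box.

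Finite-size scaling of the ideal gas goes back to Fisher and Barber [6], and a general scaling ansatz for traps is due to Campostrini and Vicari [7]. Tarasov *et al.* [8] expressed the thermodynamics of the critical region through sums over the trap spectrum, and the sums used below are of that type. Vogel [9] recently treated the canonical gas at the bulk critical density in boxes of dimension $d\ge3$. To my knowledge, these works give neither bounds on the exponent seen at finite size nor a controlled replacement for Eq. (1).

Here I provide both, in Eqs. (4) and (6)–(8), and extend the classification to finite traps in Eq. (9). The results concern the ideal gas in the grand canonical ensemble. Proofs are in the Supplementary Information (SI).

Consider $H=-\hbar^2\nabla^2/2m+V$ in $d$ dimensions. The potential is continuous with $\min V=0$, hard walls are allowed, and $\mathrm{Tr}\,e^{-\beta H}<\infty$, where $\beta=1/k_BT$. The levels are $0<\epsilon_0\le\epsilon_1\le\dots$. With the thermal wavelength $\lambda=(2\pi\hbar^2\beta/m)^{1/2}$ and $b(x)=1/(e^x-1)$, write
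$$
N=\sum_n b(\beta\epsilon_n+u),\qquad u=-\beta\mu=\frac{\lambda^2}{4\pi\xi^2}.\tag{2}
$$
This is the relation $\xi=\hbar/\sqrt{2m|\mu|}$ of Refs. [4,5], with $\mu$ measured from the potential minimum.

At finite size the energy zero matters, and the first-order correlation function selects this one. For any $\kappa<2\pi$, $0\le u\le1$ and $s=|\mathbf r-\mathbf r'|\ge\lambda$,
$$
\Big|\Big[-\nabla_{\mathbf r}^2+\frac{2mV(\mathbf r)}{\hbar^2}+\frac1{\xi^2}\Big]G^{(1)}(\mathbf r,\mathbf r')\Big|\le\frac{C\,e^{-\kappa s/\lambda}}{\lambda^{d+2}},\tag{3}
$$
where $C$ depends only on $\kappa$ and $d$ (SI 1). At the trap minimum, $G^{(1)}$ thus obeys the Ornstein–Zernike equation with decay length $\xi$, even when $\xi$ exceeds the trap size. Measuring $\mu$ from $\epsilon_0$ would instead give the length $(\xi^{-2}+\ell^{-2})^{-1/2}$, which never diverges at finite $N$. Here $\ell=\hbar/\sqrt{2m\epsilon_0}$ is the ground-state size.

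The length $\xi$ diverges at the finite number $N_*=N|_{u=0}$. Define
$$
t=\frac{N_*-N}{N_*},\qquad \nu(t)=-\frac{d\ln\xi}{d\ln t},\qquad f=\frac{b(\beta\epsilon_0)}{N_*},
$$
so that $f$ is the ground-state fraction at $N_*$. **For every trap and all $0<t<f$** (SI 2),
$$
1-\frac tf\le\frac{\xi^2t}{A^2}\le1,\qquad \frac12\le\nu(t)\le\frac1{2(1-t/f)}.\tag{4}
$$
The amplitude is fixed by the number variance at $N_*$, through $A^2=\lambda^2\,\mathrm{Var}_*(N)/(4\pi N_*)$. The limiting value $1/2$ reflects the familiar analyticity of a finite system. Equation (4) shows over what range this enforces a pure power law, using one measurable quantity and no knowledge of the potential.

The trap of Ref. [4], with its minimum subtracted, is
$$
V=\alpha(\alpha-1)\,\epsilon_L\Big[\tan^2\frac{\pi x_1}L+\tan^2\frac{\pi x_2}L\Big],\qquad \epsilon_L=\frac{\pi^2\hbar^2}{2mL^2},
$$
for $|x_i|<L/2$ and $\alpha\ge1$. Its levels are $\epsilon_LE_{\mathbf n}$, where $E_{\mathbf n}=\sum_{i=1}^2(n_i^2+2\alpha n_i+\alpha)$ and $n_i=0,1,\dots$ [10]. Put
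$$
\tau=\beta\epsilon_L=\frac{\pi\lambda^2}{4L^2},\qquad \omega=\beta\epsilon_0=2\alpha\tau,\qquad v=\alpha^2\tau .
$$
The constant in Eq. (1) is $C_0=2\pi^2vN_*/L^2$, and Eq. (2) gives the identity
$$
\xi^2=\frac{\Lambda}{2C_0t},\qquad \Lambda=\frac{\omega^2(N_*-N)}u.\tag{5}
$$
The task is to find $\Lambda$, which Eq. (1) approximates by $\ln(1/t)$.

**For all $\alpha\ge1$, $L$ and $\xi$**, with $y=(L/\pi\xi)^2$ (SI 3),
$$
0\le\sum_{\mathbf n}\frac{4\alpha^2}{E_{\mathbf n}(E_{\mathbf n}+y)}-\Lambda\le\frac{\pi v}2.\tag{6}
$$
For $\alpha=3/2$, $L=50\,\mu$m and $\lambda=1.47\,\mu$m, the error is below $0.0025$. At this $\alpha$, $\Lambda$ stays below $1.92$ for every $L$ and $t$.

A second formula is accurate for soft walls, $\alpha\gg1$, and does not need small $v$. Let $\Lambda_{\rm sc}(u)$ be the result of the continuum density of states of Ref. [4], let $z=u/\omega=\ell^2/\xi^2$, and let $\psi$ be the digamma function. **For all parameters** (SI 4),
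$$
\Lambda=\Lambda_{\rm sc}(u)+\ln z-\psi(1+z)+R,\qquad |R|\le\frac{9+2\ln\alpha}{\alpha}+\frac\omega2.\tag{7}
$$
When $1/\alpha$, $\omega$, $u$ and $u/v$ tend to zero, this becomes, uniformly in $z$,
$$
\boxed{\ \xi^2=\frac{\ln(1/\omega)+1-K(v)-\psi(1+\ell^2/\xi^2)+o(1)}{2C_0t}\ }\tag{8}
$$
Here $K(v)=\sum_{j\ge1}[1-P(jv)^2]/j$ and $P(w)=\sqrt{\pi w}\,e^w\,\mathrm{erfc}\sqrt w$.

For $\xi\ll\ell$, the numerator is $\ln(1/u)+1-K(v)$. This recovers Eq. (1) at leading order and supplies its missing constant. For $\xi\gg\ell$, the logarithm saturates. If also $v\to0$, the numerator is $\ln(2\alpha)+1-\pi/2-\psi(1+z)$. The logarithmic regime then requires $1\ll z\ll\alpha$, and no such range exists at $\alpha=3/2$.

The classification itself also extends to finite traps. Let $V(\mathbf r)=k_BT\,U(\mathbf r/L)$, with $U:\mathbb R^d\to[0,\infty]$ continuous and $U(\mathbf x)\ge c|\mathbf x|^p$ for some $c,p>0$. Assume that $\delta^{-p}U(\delta\mathbf x)$ converges locally uniformly to a finite $U_0(\mathbf x)$ as $\delta\to0$, and that $\sigma=d/2+d/p-1>0$. The level spacing in units of $k_BT$ is of order $\eta=(\lambda^2/4\pi L^2)^{p/(p+2)}$. **As $u+\eta\to0$, uniformly in $u/\eta$** (SI 5),
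$$
N_*-N=[1+o(1)]\times\begin{cases}\eta^{-1}F(u/\eta),&\sigma<1,\\[2pt] Q_0\,\eta^{-2}\,u\ln\dfrac1{u+\eta},&\sigma=1,\\[6pt] B\,\eta^{-1-\sigma}\,u,&\sigma>1.\end{cases}\tag{9}
$$
Here $F(z)=\sum_nz/[E_n(E_n+z)]$ runs over the spectrum of $-\nabla^2+U_0$, $Q_0=(4\pi)^{-d/2}\int e^{-U_0}$, and $B>0$ is a constant.

The three laws of Ref. [5] are the limit $u/\eta\to\infty$. In class I, the local exponent $F/(2zF')$ crosses over from $1/(2\sigma)$ to $1/2$ as $z\to0$, along a curve that depends only on $U_0$. This matters at realistic sizes. The 2D quartic trap proposed in Ref. [5] has bulk exponent $1$. With $N_*=10^4$, it has $\nu(t)<0.59$ for all $t\le0.004$ (SI 6).

Table I evaluates Eq. (6) over the window fitted in Ref. [4]. It uses that paper's variable $\tilde t=(N_*-N)/N$ and takes its measured critical number as $N_*$.

| $\tilde t$ | $\xi$ (µm) | $\Lambda$ | $\ln(1/\tilde t)$ | $-d\ln\xi/d\ln\tilde t$ |
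|---|---|---|---|---|
| 0.0040 | 56 | 1.88 | 5.5 | 0.51 |
| 0.044 | 15.9 | 1.59 | 3.1 | 0.57 |
| 0.13 | 8.0 | 1.12 | 2.0 | 0.68 |
| 0.25 | 5.0 | 0.77 | 1.4 | 0.77 |

**Table I | Scaling in the experimental trap.** The parameters are $\alpha=3/2$, $L=50\,\mu$m, $\lambda=1.47\,\mu$m and $N_*=6228$, which give $f=0.079$.

The mean logarithmic slope is $0.53$ between the first two rows and $0.58$ across the table. The value reported for this box is $0.52$, with total uncertainty $0.06$ [4]. A hard-wall box with the same $\tau N_*$ gives $0.56$, although it has no transition in the thermodynamic limit. The measured exponent is therefore compatible with the ideal gas, but it does not single out class II.

This comparison has a limitation. The experiment obtains $\xi$ by fitting $s^{-1/2}e^{-s/\xi}$ to trap-averaged correlations. I have not shown that this fit returns the length in Eq. (3), and I have not reanalyzed the data. Equations (3)–(9) do not depend on that identification.

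The results suggest sharper tests. At $\tilde t=0.004$, the exact $\xi$ is smaller than Eq. (1) by a factor of $1.7$, and the local exponent drifts substantially across the window. The class II logarithm can be isolated by softening the walls: for $\alpha\gg1$ and $v\ll1$, the saturated value of $2C_0t\xi^2$ grows as $\ln(2\alpha)$ with unit coefficient.

# Supplementary Information

Throughout, $\Delta(u)=N_*-N$. Expanding the Bose function and differentiating gives
$$
\Delta=\sum_{j\ge1}(1-e^{-ju})\,\mathrm{Tr}\,e^{-j\beta H},\qquad \Delta'=\mathrm{Var}(N),\qquad \nu(t)=\frac{\Delta}{2u\Delta'}.\tag{S1}
$$

### 1. Correlation length from first-order coherence

Set $\lambda=1$ and $\mathcal L=2mH/\hbar^2$. Then $G^{(1)}$ is the kernel of $b(\mathcal L/4\pi+u)$. The expression in Eq. (3) is the kernel of $g(\sqrt{\mathcal L})$, where
$$
g(k)=\frac{4\pi x}{e^x-1},\qquad x=\frac{k^2}{4\pi}+u .
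$$
The poles of $g$ lie at $k^2=-4\pi u+8\pi^2ij$ with integer $j\ne0$, so they satisfy $|\mathrm{Im}\,k|\ge2\pi$. In any narrower strip, $g$ is even and analytic and has Gaussian decay. By a contour shift, its Fourier transform $\hat g(\theta)$ and each derivative are $O(e^{-\kappa|\theta|})$, uniformly for $0\le u\le1$.

I use the wave-equation method of Ref. [11]. One has $g(\sqrt{\mathcal L})=\int\hat g(\theta)\cos(\theta\sqrt{\mathcal L})\,d\theta$. For $V\ge0$ and Dirichlet walls, the kernel of $\cos(\theta\sqrt{\mathcal L})$ vanishes at separations greater than $|\theta|$. Multiply $\hat g$ by a smooth cutoff of fixed profile, equal to $0$ for $|\theta|\le s-1$ and to $1$ for $|\theta|\ge s-\frac12$. The kernel at separation $s$ is unchanged. Integration by parts shows that the new function obeys $|g_s(k)|\le Ce^{-\kappa s}(1+k^2)^{-d}$.

The Cauchy–Schwarz inequality in the eigenbasis now bounds the kernel by $Ce^{-\kappa s}\sup_{\mathbf r}(1+\mathcal L)^{-d}(\mathbf r,\mathbf r)$. The operator $(1+\mathcal L)^{-d}$ is a positive superposition of heat kernels. By the Feynman–Kac formula [12], its diagonal is at most the finite free-space value. This proves Eq. (3).

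### 2. Bounds for an arbitrary trap

For one level $a=\beta\epsilon_n$, put $\Delta_a(u)=b(a)-b(a+u)$ and
$$
r_a=\frac{b(a)}{b(a+u)}=e^u+\frac{e^u-1}{e^a-1}.
$$
Direct substitution gives
$$
\frac{\Delta_a(u)}{u\Delta_a'(0)}=\frac{e^u-1}{u\,r_a}\ge\frac1{r_a},\qquad \frac{\Delta_a(u)}{u\Delta_a'(u)}=\frac{1-e^{-u}}u\,r_a\le r_a .
$$
The ratio $r_a$ decreases with $a$, so it is at most its ground-state value $r$. Also, $\Delta$ is concave with $\Delta(0)=0$. Summing over levels therefore yields
$$
\frac1r\le\frac{\Delta}{u\Delta'(0)}\le1,\qquad 1\le\frac{\Delta}{u\Delta'(u)}\le r.\tag{S2}
$$
The two middle terms are $\xi^2t/A^2$ and $2\nu(t)$. The ground state loses $fN_*(1-1/r)$ particles, which cannot exceed the total loss $tN_*$. Hence $1/r\ge1-t/f$, and Eq. (4) follows.

### 3. Pöschl–Teller scaling function

Define
$$
\varphi(x)=\frac1{x^2}-\frac1{4\sinh^2(x/2)}=-\frac d{dx}\Big[\frac1x-b(x)\Big].
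$$
This function is positive, with $\int_0^\infty\varphi=\frac12$. It is decreasing, because $\varphi'<0$ is equivalent to Lazarević's inequality $\cosh w<(\sinh w/w)^3$ for $w=x/2>0$ [13].

Let $F_\alpha(y)=\sum_{\mathbf n}y/[E_{\mathbf n}(E_{\mathbf n}+y)]$. Since $u=\tau y$,
$$
\frac d{dy}\big[F_\alpha(y)-\tau\Delta(\tau y)\big]=\tau^2\sum_{\mathbf n}\varphi\big(\tau(E_{\mathbf n}+y)\big).
$$
For $\alpha\ge1$, one has $E_{\mathbf n}\ge(n_1+1)^2+(n_2+1)^2\ge|\mathbf q|^2$ for all $\mathbf q\in[n_1,n_1+1]\times[n_2,n_2+1]$. Thus
$$
0\le\frac d{dy}\big[F_\alpha-\tau\Delta\big]\le\tau^2\int_{\mathbb R_+^2}\varphi(\tau|\mathbf q|^2)\,d^2q=\frac{\pi\tau}8.\tag{S3}
$$
Integrating from $0$ to $y$ and multiplying by $4\alpha^2/y$ gives Eq. (6).

### 4. Saturation of the logarithmic correction

I use one elementary estimate twice. For $0<a\le c$,
$$
\sum_{j\ge1}\frac1j\min(1,ja)\min\Big(1,\frac1{jc}\Big)\le\frac ac\Big(4+\ln\frac ca\Big).\tag{S4}
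$$
Indeed, the ranges $j\le1/c$, $1/c<j\le1/a$ and $j>1/a$ contribute at most $a/c$, $(a/c)[1+\ln(c/a)]$ and $2a/c$.

*Discrete and continuous spectra.* Let $X$ be exponentially distributed with rate $j\omega$. Its integer part is geometric, so
$$
\mathrm{Tr}\,e^{-j\beta H}=\frac{h_j^2}{4\sinh^2(j\omega/2)},\qquad h_j=\big\langle e^{-j\tau\lfloor X\rfloor^2}\big\rangle .
$$
Reference [4] treats $n_i\ge0$ as continuous, with energy $\epsilon_L\sum_i(n_i^2+2\alpha n_i)$. The trace then becomes $P_j^2/(j\omega)^2$, where $P_j=\langle e^{-j\tau X^2}\rangle=P(jv)$. Hence
$$
\Lambda_{\rm sc}(u)=\sum_{j\ge1}\frac{1-e^{-ju}}{uj^2}P_j^2.\tag{S5}
$$

The difference $h_j-P_j$ is nonnegative and has three upper bounds:

- The density of $X$ is at most $j\omega$, so $h_j-P_j\le j\omega\sum_n[e^{-j\tau n^2}-e^{-j\tau(n+1)^2}]=j\omega$.
- Since $X^2-\lfloor X\rfloor^2\le2X$, one has $h_j-P_j\le2j\tau\langle X\rangle=1/\alpha$.
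- Finally, $h_j-P_j\le1-P_j\le j\tau\langle X^2\rangle=1/(2jv)$.

As $\omega/2v=1/\alpha$, these combine to $h_j-P_j\le\min(1,j\omega)\min(1,1/(2jv))$.

*Proof of Eq. (7).* Insert into Eq. (S1) the identity
$$
\mathrm{Tr}\,e^{-j\beta H}=\frac{P_j^2}{(j\omega)^2}-\varphi(j\omega)+(1-P_j^2)\varphi(j\omega)+\frac{h_j^2-P_j^2}{4\sinh^2(j\omega/2)},\tag{S6}
$$
and multiply by $\omega^2/u$. The first term gives $\Lambda_{\rm sc}$.

The last two terms are nonnegative, and I bound them using $1-e^{-ju}\le ju$. By Eq. (S4), the fourth contributes at most
$$
2\sum_j\frac{h_j-P_j}j\le\frac{8+2\ln\alpha}\alpha .
$$
Since $1-P_j^2\le1/(jv)$, the third contributes at most
$$
\frac{\omega^2}v\sum_j\varphi(j\omega)\le\frac{\omega}{2v}=\frac1\alpha .
$$

The second term contributes $-(\omega/z)\sum_j\chi(j\omega)$, where $\chi(x)=(1-e^{-zx})\varphi(x)$. This function vanishes at $0$ and $\infty$, so its total rise equals its total fall. Because $\varphi$ decreases, each is at most $\int ze^{-zx}\varphi\,dx\le z/2$. Comparing sum and integral on each interval of length $\omega$ gives
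$$
\Big|\omega\sum_j\chi(j\omega)-\int_0^\infty\chi\Big|\le\frac{\omega z}2 .
$$
Integration by parts and the standard integral representation of $\psi$ give
$$
\frac1z\int_0^\infty\chi=\int_0^\infty e^{-zx}\Big[\frac1x-b(x)\Big]dx=\psi(1+z)-\ln z .
$$
Adding the three errors proves Eq. (7).

*Proof of Eq. (8).* Write $P_j^2=1-(1-P_j^2)$ in Eq. (S5). The first part equals $-u^{-1}\int_0^u\ln(1-e^{-x})\,dx$, which exceeds $1-\ln u$ by at most $u/4$. For the second part, use $0\le1-(1-e^{-ju})/(ju)\le\min(1,ju)$ and Eq. (S4). For $u\le v$, this gives
$$
0\le\Lambda_{\rm sc}-[1-\ln u-K(v)]\le\frac u4+\frac uv\Big(4+\ln\frac vu\Big).\tag{S7}
$$
Together with Eq. (7), this proves Eq. (8) with an explicit remainder.

*The constant for small $v$.* Subtract $\sum_je^{-jv}/j=-\ln v+o(1)$ from $K(v)$. What remains is a Riemann sum for
$$
I=\int_0^\infty\frac{1-e^{-w}-P(w)^2}{w}\,dw .
$$
The integrand is continuous, bounded and $O(w^{-2})$, so the sum converges to $I$. The standard integral for $\mathrm{erfc}^2$ reads $P(w)^2=4w\int_1^\infty e^{-w(x^2-1)}(1+x^2)^{-1}dx$. With a factor $e^{-\delta w}$ inserted, $I$ therefore becomes
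$$
\ln\frac{1+\delta}\delta-\frac4{2-\delta}\Big[\frac{\mathrm{artanh}\sqrt{1-\delta}}{\sqrt{1-\delta}}-\frac\pi4\Big],
$$
which tends to $\pi/2-\ln4$ as $\delta\to0$. Hence $K(v)=\pi/2-\ln(4v)+o(1)$. Since $4v/\omega=2\alpha$, this gives the numerator quoted after Eq. (8).

### 5. Universality classes at finite size

Let $U_\delta(\mathbf x)=\delta^{-p}U(\delta\mathbf x)$, and let $\mathbf W$ be a Brownian bridge of unit duration with generator $\nabla^2$. Substituting $\mathbf r=Lj^{-1/p}\mathbf x$ in the Feynman–Kac formula [12] gives
$$
\mathrm{Tr}\,e^{-j\beta H}=(j\eta)^{-1-\sigma}\,Q(j^{-1/p},j\eta),
$$
$$
Q(\delta,q)=\int\frac{d^dx}{(4\pi)^{d/2}}\Big\langle\exp\Big[-\int_0^1U_\delta\big(\mathbf x+q^{1/2+1/p}\mathbf W_\theta\big)d\theta\Big]\Big\rangle .\tag{S8}
$$
Paths that leave $\{U<\infty\}$ have weight zero. The same formula gives $Q(0,q)=q^{1+\sigma}\sum_ne^{-qE_n}$ and $Q(0,0)=Q_0$.

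For bounded $q$, the integrand is at most $\exp[-c(|\mathbf x|-C\max|\mathbf W|)_+^p]$, which is integrable over $\mathbf x$ and $\mathbf W$. Dominated convergence gives two limits:

- $Q(\delta,q)\to Q(0,q_0)$ as $(\delta,q)\to(0,q_0)$, for every $q_0\ge0$.
- $Q(\delta,q)\to Q(\delta,0)$ as $q\to0$ at fixed $\delta$.

The same bound shows that $Q$ is bounded for $q\le1$. For $q\ge1$, compare with $-\nabla^2+c|\mathbf x|^p$, whose lowest level is positive. This gives $Q(\delta,q)\le Ce^{-c'q}$ for some $c'>0$, uniformly in $\delta$.

By Eq. (S1), $\Delta'=\eta^{-1-\sigma}S$, where
$$
S=\sum_{j\ge1}j^{-\sigma}e^{-ju}Q(j^{-1/p},j\eta).
$$
Let $h=u+\eta\to0$.

*Class III.* For $\sigma>1$, dominated convergence gives $S\to B=\sum_jj^{-\sigma}Q(j^{-1/p},0)$.

*Class II.* For $\sigma=1$, fix a large $M$. The terms with $j\le M$ or $j\ge1/(Mh)$ contribute $O(\ln M)$. For the others, $e^{-ju}Q$ tends uniformly to $Q_0$ as $M\to\infty$. Taking $h\to0$ and then $M\to\infty$ gives $S/\ln(1/h)\to Q_0$.

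*Class I.* For $\sigma<1$, any sequence has a subsequence on which $u/h\to\vartheta\in[0,1]$. Write $h^{1-\sigma}S$ as an integral over $x$ with $j=\lceil x/h\rceil$. The integrand is at most $Cx^{-\sigma}e^{-\min(1,c')x}$, so
$$
h^{1-\sigma}S\to\int_0^\infty x^{-\sigma}e^{-\vartheta x}Q\big(0,(1-\vartheta)x\big)\,dx>0 .
$$
On the other hand,
$$
F'(z)=\sum_n\frac1{(E_n+z)^2}=\int_0^\infty q^{-\sigma}e^{-zq}Q(0,q)\,dq .\tag{S9}
$$
The substitution $q=\eta x/h$ shows that $(h/\eta)^{1-\sigma}F'(u/\eta)$ has the same limit. Hence $\Delta'=[1+o(1)]\,\eta^{-2}F'(u/\eta)$.

All three estimates are uniform in $u/\eta$, so they can be integrated from $0$ to $u$. In class II, one uses $\int_0^u\ln[1/(u'+\eta)]\,du'=u\ln(1/h)+O(u)$. This proves Eq. (9), together with the corresponding statement for $\nu=\Delta/(2u\Delta')$. Finally, Eq. (S9) gives $F'(z)\sim Q_0\Gamma(1-\sigma)z^{\sigma-1}$ as $z\to\infty$, so $F/(2zF')\to1/(2\sigma)$.

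### 6. Values and error estimates for photon traps

*Pöschl–Teller and hard-wall boxes.* One of the two sums in $F_\alpha$ is elementary:
$$
F_\alpha(y)=\sum_{n\ge0}\big[J(c_n^2)-J(c_n^2+y)\big].
$$
The two cases needed are
$$
\alpha=\tfrac32:\quad J(c^2)=\frac{\pi\tanh\pi c}{2c}-\frac1{c^2+1/4},\qquad c_n^2=\big(n+\tfrac32\big)^2-\tfrac32,
$$
$$
\alpha=1:\quad J(c^2)=\frac{\pi\coth\pi c}{2c}-\frac1{2c^2},\qquad c_n^2=(n+1)^2 .
$$
These series can be evaluated by hand, using six terms and the midpoint Euler–Maclaurin formula for the tail. For $\alpha=3/2$:

| $y$ | 0 | 0.08 | 1 | 4 | 10 |
|---|---|---|---|---|---|
| $F_{3/2}$ | 0 | 0.0167 | 0.1769 | 0.4996 | 0.8506 |
| $F'_{3/2}$ | 0.2125 | 0.2054 | 0.1491 | 0.0808 | 0.0441 |

Table I follows with $\tau=6.789\times10^{-4}$ and $\tau N_*=4.228$. One uses $\tilde t\simeq F_\alpha/(\tau N_*-F_\alpha)$ and $-d\ln\xi/d\ln\tilde t\simeq F_\alpha/[2y(1+\tilde t)F_\alpha']$. By Eq. (S3), these replacements have relative errors below 1% throughout the table. For hard walls, $F_1(0.04)=0.0167$ and $F_1(4.3)=0.846$ span the same window and give the mean slope $0.56$.

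*Finite trap depth.* Suppose that the levels above $D\,k_BT$ are removed. The cell comparison of Section 3 shows that the upper bound in Eq. (6) increases by at most
$$
\pi v\Big[\frac{D}{4\sinh^2(D/2)}+b(D)\Big].
$$
For the experimental value $D=1.4$, the total error in $\Lambda$ stays below $0.007$.

*Quartic trap.* For $U=|\mathbf x|^4$ in 2D, $\sigma=\frac12$ and $Q_0=\sqrt\pi/8$. Jensen's inequality in Eq. (S8) gives $Q\le Q_0$, so $N_*\le Q_0\,\zeta(3/2)\,\eta^{-3/2}$. For $N_*=10^4$, this forces $\eta\le1.497\times10^{-3}$. A Gaussian trial state gives $\beta\epsilon_0\le\frac32\,4^{1/3}\eta$. Since $b(x)\ge1/x-\frac12$, it follows that $f\ge0.028$. Equation (4) then gives $\nu(t)<0.59$ for $t\le0.004$.
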